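\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{conj}{Conjecture}
\newtheorem{prob}{Problem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Number of solutions to $a^x+b^y=13^z$]
{Number of solutions to $a^x+b^y=13^z$:\\ a short proof of a theorem of Miyazaki and Pink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki and Pink proved that, for coprime integers $a,b>1$, the equation $a^x+b^y=13^z$ has at most one solution in positive integers unless $\{a,b\}=\{3,10\}$.
Their proof, and a later one by Miyazaki, Scott and Styer, depend on linear forms in logarithms, on the modular method and on computer searches.
We give a proof that needs none of these.
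It uses an elementary parity lemma of Scott, the Pad\'e approximants to the binomial series, and the classical upper bound for the class number of an imaginary quadratic order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

This paper concerns the number $N(a,b,c)$ of solutions to
\[
a^x+b^y=c^z
\]
in positive integers $x,y,z$, where $a,b,c$ are given pairwise coprime integers greater than $1$.

The question goes back to Pillai's work on the equation $a^x-b^y=c$, which has at most two solutions by a theorem of Bennett \cite{Be}.
In three unknowns, Scott and Styer \cite{ScSt} showed that $N(a,b,c)\le 2$ for odd $c$.
Miyazaki and Pink \cite{MP1} extended this to even $c$, apart from $N(3,5,2)=N(5,3,2)=3$.
The triples with more than one solution are expected to be the following.

\begin{conj}[\cite{ScSt}]\label{conj}
If none of $a,b,c$ is a perfect power and $N(a,b,c)>1$, then, up to the order of $a$ and $b$, the triple $(a,b,c)$ is $(2,2^r-1,2^r+1)$ for some $r\ge2$, or one of
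\begin{gather*}
(3,5,2),\ (3,13,2),\ (2,5,3),\ (2,7,3),\ (2,3,11),\ (3,10,13),\ (2,3,35),\\
(2,89,91),\ (2,5,133),\ (2,3,259),\ (3,13,2200),\ (2,91,8283).
\end{gather*}
\end{conj}

The conjecture was proved for $c=2$ by Scott \cite{Sc}, and for $c=6$ and the known Fermat primes by Miyazaki and Pink \cite{MP2}.
Le and Miyazaki \cite{LM} showed, ineffectively, that it has at most finitely many exceptions for each $c$.
Our subject is the principal result of \cite{MP3}.

\begin{thm}[Theorem 3 of \cite{MP3}]\label{main}
We have $N(a,b,13)\le 1$ unless $\{a,b\}=\{3,10\}$.
\end{thm}

The excluded pair gives $3+10=13$ and $3^7+10=13^3$, and it has no third solution by the bound of \cite{ScSt}.

We know of two earlier proofs of Theorem \ref{main}.
The original one applies non-Archimedean linear forms in logarithms several times.
It also uses an irrationality measure of Bauer and Bennett \cite{BaBe}, the solution of $S^2-13^k=T^n$ by Bennett and Siksek \cite{BeSi}, the solution of the generalized Fermat equations of signature $(2,4,n)$, and a computer search reaching $z=70986$.
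The bases congruent to $\pm1$ modulo $13$ are covered separately by \cite{MP2}.
The second proof, by Miyazaki, Scott and Styer \cite{MSS}, also treats $c=7$ and $c=97$.
It brings in a new congruence, but still rests on linear forms in logarithms, on Lebesgue--Nagell equations solved by the modular method, and on machine computation.

The proof below uses none of these results.
Apart from textbook facts, it quotes only an elementary lemma of Scott, which both earlier proofs also use.
Suppose that $(x,y,z)$ and $(X,Y,Z)$ are two solutions with $z\le Z$, and put $q=13^z$ and $\Delta=|xY-Xy|$.
After a reduction to the case where $a$ and $b$ are squares modulo $13$, there are two steps.
\begin{itemize}
\item[Step 1]
The earlier proofs bound $\Delta$ by Baker's method. We show instead that $13\nmid\Delta$ when $z>1$.
Otherwise a $13$th root of a small power of $-a^x/b^y$ would have a rational approximation in $\Q_{13}$ that is too good.
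It follows that $a^6\equiv b^6\equiv1\pmod q$, which forces $a+b=q$.
\item[Step 2]
For $z\ge9$, Pad\'e approximation gives $\max\{X,Y\}>q^{0.9}/25$, while the class number of $\Z[\sqrt{-a}\,]$ gives $\max\{X,Y\}<40z\sqrt q$.
These bounds are incompatible.
Each $z\le8$ leaves two pairs $(a,b)$, and small congruences exclude them.
\end{itemize}

Several ideas are borrowed.
The use of $\Delta$ and of congruence \eqref{cong-Delta}, and the replacement of a base by one of its powers, follow \cite{MP2,MP3}.
Pad\'e approximation to the binomial series is the method of Thue and Siegel; see Evertse \cite{Ev} for its use on unit equations, and Beukers \cite{Beu} for its use with a large exponent.
Bounding exponents by class numbers is an idea of Scott \cite[Theorem 2]{Sc}.
For $X=1$, the integrality of the number $L$ in Lemma \ref{M-first} and the resulting lower bound for $b$ are, in an equivalent form, in \cite[Section 5]{MSS}.

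Section \ref{sec-tools} collects the tools, and Section \ref{sec-reduce} makes the reduction.
Steps 1 and 2 occupy Sections \ref{sec-div} and \ref{sec-nondiv}, and the last section poses a problem.
Every numerical check is written out and can be done by hand.

\section{Tools}\label{sec-tools}

We write $\nu_p$ for the $p$-adic valuation, and $\nu=\nu_{13}$.
Recall that
\begin{equation}\label{lte}
\nu(w^k-1)=\nu(w-1)+\nu(k)\qquad(w\in1+13\Z_{13},\ k\ge1).
\end{equation}
The nonzero squares modulo $13$ are $\pm1,\pm3,\pm4$, the cubes are $\pm1,\pm5$, and the fourth powers are $1,3,9$.
From now on, a solution means a solution in positive integers to
\begin{equation}\label{eq}
a^x+b^y=13^z.
\end{equation}

\begin{prop}[Lemma 6 of \cite{Sc}]\label{parity}
If $\{a,b\}\ne\{3,10\}$, then distinct solutions $(x,y,z)$ and $(X,Y,Z)$ to \eqref{eq} satisfy $(x,y)\not\equiv(X,Y)\pmod 2$.
\end{prop}

The next statement is the standard bound for the Jacobi polynomial $P_m^{(-\theta,\theta)}$ on $[-1,1]$, taken at the point $(B-A)/(B+A)$.

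\begin{prop}[(4.3.2) and Theorem 7.32.1 of \cite{Sz}]\label{jacobi}
Let $A,B>0$ and $|\theta|\le1/2$. For every integer $m\ge0$,
\[
\biggl|\sum_{i=0}^m\binom{m+\theta}{i}\binom{m-\theta}{m-i}(-A)^iB^{m-i}\biggr|
\le\binom{m+|\theta|}{m}(A+B)^m.
\]
\end{prop}

By induction on $m$, the binomial coefficient on the right is at most $(m+2)/2$.

\begin{prop}\label{class}
For an integer $D>1$, the class group of invertible ideals of $\Z[\sqrt{-D}\,]$ has order less than $\frac2\pi\sqrt D\,(\log 4D+2)$.
\end{prop}

Indeed, by Dirichlet's formula this order is $\frac2\pi\sqrt D\,L(1,\chi)$, where $\chi$ is the Kronecker symbol of $-4D$ (see \cite[Ch.\,12]{Hua} and \cite[Theorem 7.7]{Cox}).
Partial summation gives $L(1,\chi)<\log4D+2$.

For $\theta\in\Q$ and integers $m,n\ge0$, put
\begin{align*}
P_{m,n}(\xi)&=\sum_{i=0}^m\binom{n+\theta}{i}\binom{m-\theta}{m-i}\xi^i,\\
Q_{m,n}(\xi)&=\sum_{i=0}^n\binom{m-\theta}{i}\binom{n+\theta}{n-i}\xi^i.
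\end{align*}
These are the Pad\'e approximants to the series $\xi^\theta=\sum_j\binom\theta j(\xi-1)^j$.
We include a proof of the classical properties that we need.

\begin{lem}\label{pade}
\begin{itemize}
\item[\rm(i)] As power series in $\xi-1$,
\[
\xi^\theta Q_{m,n}(\xi)-P_{m,n}(\xi)=\sum_{j>m+n}\binom{n+\theta}{j}\binom{m+n-j}{n}(\xi-1)^j.
\]
The coefficients of $(\xi-1)^j$ in $P_{m,n}$ and $Q_{m,n}$ are integer multiples of $\binom{n+\theta}j$ and $\binom{m-\theta}j$, respectively.
\item[\rm(ii)] Suppose that $\theta$ is not an integer in $[-n,m]$. If $u,w\in\Q$ and $u\ne1$, then
$wQ_{m,n}(u)-P_{m,n}(u)$ and $wQ_{m+1,n+1}(u)-P_{m+1,n+1}(u)$ are not both zero.
\end{itemize}
\end{lem}

\begin{proof}
(i) Put $c_j=\binom{n+\theta}{j}\binom{m+n-j}{n}$, so that $c_j=0$ for $m<j\le m+n$.
The series $\xi^\theta Q_{m,n}$ is the coefficient of $S^n$ in $(1+S)^{m-\theta}(\xi+S)^{n+\theta}$.
Writing $\xi+S=(1+S)+(\xi-1)$ shows that it equals $\sum_{j\ge0}c_j(\xi-1)^j$.
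Likewise, $P_{m,n}$ is the coefficient of $S^m$ in $(1+S)^{m-\theta}(1+\xi S)^{n+\theta}$.
Writing $1+\xi S=(1+S)+(\xi-1)S$ shows that it equals $\sum_{j\le m}c_j(\xi-1)^j$.
The claim on $Q_{m,n}$ follows from the symmetry $(m,n,\theta)\mapsto(n,m,-\theta)$.

(ii) The polynomial $P_{m,n}Q_{m+1,n+1}-P_{m+1,n+1}Q_{m,n}$ has degree at most $m+n+1$.
By (i), it therefore equals
\[
-c_{m+n+1}\,Q_{m+1,n+1}(1)\,(\xi-1)^{m+n+1}.
\]
Here $c_{m+n+1}\ne0$ by hypothesis, and $Q_{m+1,n+1}(1)=\binom{m+n+2}{n+1}$.
So the polynomial does not vanish at $u$.
\end{proof}

\begin{lem}\label{oddpower}
Let $r,s$ be coprime positive integers, and let $k\ge3$ be odd.
Then $r^k+s^k$ is not of the form $13^z$ or $2\cdot13^z$ with $z\ge1$.
In particular, $\gcd(x,y)$ is a power of $2$ for every solution to \eqref{eq}.
\end{lem}

\begin{proof}
Suppose otherwise. We may take $k$ to be prime.
Since $r+s>2$, we have $13\mid r+s$.
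The quotient $(r^k+s^k)/(r+s)$ is odd, so it equals $13^{\nu(k)}$ by \eqref{lte}.
But it is at least $\max\{r,s\}^{k-1}/2\ge2^{k-2}>13^{\nu(k)}$.
\end{proof}

\section{Reducing to quadratic residues}\label{sec-reduce}

\begin{lem}\label{reduce}
If Theorem $\ref{main}$ is false, then there are $a$ and $b$, both squares modulo $13$, for which \eqref{eq} has solutions $(x,y,z)$ and $(X,Y,Z)$ with $xY-Xy$ odd.
\end{lem}

\begin{proof}
Take a counterexample $(a,b)$.
Every solution satisfies $(\frac a{13})^x=(\frac b{13})^y$.

Suppose that neither base is a square modulo $13$, and let $b$ be the odd one.
Then $x\equiv y\pmod2$ in every solution, so by Proposition \ref{parity} there is a solution with $x$ and $y$ even.
Reduction modulo $b$ gives $(\frac{13}b)^z=1$, and $(\frac{13}b)=-1$ by reciprocity, so $z$ is even.
Hence
\[
a^{x/2}=2mn,\qquad b^{y/2}=m^2-n^2,\qquad 13^{z/2}=m^2+n^2
\]
with coprime positive integers $m,n$ of opposite parity.
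The square roots $\pm5$ of $-1$ modulo $13$ are non-squares, so one of $x/2$ and $y/2$ is even.
If $y/2$ is even, then $m+n=r^2$ and $m-n=s^2$. This gives $r^4+s^4=2\cdot13^{z/2}$, which is impossible modulo $13$.
If $x/2$ is even, then $\{m,n\}=\{r^2,2s^2\}$ with $r,s>0$, and
\[
13^{z/2}=r^4+4s^4=\bigl((r-s)^2+s^2\bigr)\bigl((r+s)^2+s^2\bigr).
\]
The difference $4rs$ of the two factors is prime to $13$, so the first factor is $1$.
Then $r=s=1$ and the product is $5$, a contradiction.

If exactly one base, say $a$, is a non-square modulo $13$, then $x$ is even in every solution, and $(a^2,b)$ is again a counterexample.
So we may assume that both bases are squares modulo $13$.
As $-1$ is not a fourth power modulo $13$, no solution has $x$ and $y$ both even.
By Proposition \ref{parity}, two solutions give distinct nonzero vectors $(x,y)$ and $(X,Y)$ modulo $2$, and so $xY-Xy$ is odd.
\end{proof}

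For the rest of the proof we fix bases and solutions as in Lemma \ref{reduce}, with $z\le Z$, and seek a contradiction.
Put
\[
q=13^z,\qquad \Delta=|xY-Xy|,\qquad u=-a^x/b^y=1-q/b^y.
\]
We have $a^{2xY}\equiv b^{2yY}\equiv a^{2Xy}\pmod q$, and similarly for $b$.
Thus
\begin{equation}\label{cong-Delta}
d^{2\Delta}\equiv1\pmod q,\qquad d^6\equiv1\pmod{13}\qquad(d\in\{a,b\}).
\end{equation}
Only one of $d\pm1$ and $d^2\pm d+1$ is divisible by $13$, so
\begin{equation}\label{size}
13^f\mid d^6-1\ \Longrightarrow\ 13^f\le d^2+d+1\qquad(d\in\{a,b\}).
\end{equation}

\section{Case where $13\mid\Delta$ and $z>1$}\label{sec-div}

In this section we assume that $13\mid\Delta$ and $z\ge2$.

\begin{lem}\label{gap}
We have $zZ>7(z-1)^2$. In particular, $Z\ge4$ if $z=2$, and $Z>3z$ if $z\ge3$.
\end{lem}

\begin{proof}
Put $e=\nu(\Delta)$, $f=\max\{z-e,1\}$ and $g=\gcd(\Delta,3)$, and let $d\in\{a,b\}$.
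By \eqref{cong-Delta} and \eqref{lte}, $13^f$ divides $d^{2g}-1$.
If $g=3$, then $d\ge3^f$ by \eqref{size}.
If $g=1$, then $d\ge13^f-1\ge9^f$.
In both cases
\[
g\log_{13}a\,\log_{13}b\ge3f^2(\log_{13}3)^2>7f^2/13.
\]
On the other hand,
\[
13^eg\le\Delta<\max\{xY,Xy\}<\frac{zZ}{\log_{13}a\,\log_{13}b}.
\]
Hence $zZ>7\cdot13^{e-1}f^2\ge7(ef)^2\ge7(z-1)^2$.
\end{proof}

\begin{lem}\label{z-ge-3}
The case $z\ge3$ does not occur.
\end{lem}

\begin{proof}
By Lemma \ref{oddpower}, neither $(x,y)$ nor $(X,Y)$ vanishes modulo $13$.
Since $13\mid\Delta$, there is an integer $k$ with $0<|k|\le6$ such that $13$ divides both $X+kx$ and $Y+ky$.
Therefore
\[
(-a^X/b^Y)\,u^k=w^{13},\qquad w=W_1/W_2,
\]
where $W_1,W_2$ are integers prime to $13$, of absolute value less than $13^{(Z+6z)/13}$.
Note that $w\equiv w^{13}\equiv1\pmod{13}$.

Put $\theta=k/13$.
For $l\in\Z$ and $j\ge1$, the number $\binom{l\pm\theta}j$ lies in $\Z[1/13]$, and
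\begin{equation}\label{val}
\nu\biggl(\binom{l\pm\theta}{j}q^j\biggr)=j(z-1)-\nu(j!)\ge j(z-1)-\frac{j-1}{12}>0.
\end{equation}
So the series $u^\theta$ converges to a $13$th root of $u^k$ in $1+13\Z_{13}$.
As $(w/u^\theta)^{13}=1-13^Z/b^Y$, formula \eqref{lte} gives
\begin{equation}\label{close}
\nu(w-u^\theta)=Z-1.
\end{equation}

Define $n$ by $(2n-1)z<Z\le(2n+1)z$. Then $n\ge2$ by Lemma \ref{gap}.
By Lemma \ref{pade}\,(ii), we can choose $m\in\{n-1,n\}$ such that
\[
\Lambda=b^{ym}\bigl(W_1Q_{m,m}(u)-W_2P_{m,m}(u)\bigr)\ne0.
\]
By Lemma \ref{pade}\,(i) and \eqref{val}, the numbers $b^{ym}P_{m,m}(u)$ and $b^{ym}Q_{m,m}(u)$ are integers, and
\[
\nu\bigl(u^\theta Q_{m,m}(u)-P_{m,m}(u)\bigr)\ge\rho:=(2m+1)(z-1)-\lfloor m/6\rfloor.
\]
Together with \eqref{close}, this shows that $\Lambda$ is an integer with $\nu(\Lambda)\ge\min\{Z-1,\rho\}$.
Proposition \ref{jacobi}, applied to $\pm\theta$ with $(A,B)=(a^x,b^y)$, gives
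\[
|\Lambda|<(m+2)\,13^{E},\qquad E:=mz+(Z+6z)/13.
\]
Since $z\ge3$, $n\ge\max\{2,m\}$ and $(2n-1)z+1\le Z\le(2m+3)z$, we have
\begin{align*}
13(Z-1-E)&\ge(24n-13m-18)z-1\\
&\ge72n-39m-55\ge4m+2,\\
13(\rho-E)&\ge(11m+4)z-26m-13-13\lfloor m/6\rfloor\\
&\ge7m-1-13\lfloor m/6\rfloor\ge4m+2.
\end{align*}
Hence $13^{(4m+2)/13}<m+2$.
But $13^{6/13}>3$ and $13^{4/13}>2$, so the left side exceeds $3\cdot2^{m-1}\ge m+2$.
\end{proof}

The next lemma lies within the range of Styer's computations \cite{St}. We prove it directly.

\begin{lem}\label{z-eq-2}
The case $z=2$ does not occur.
\end{lem}

\begin{proof}
Here $a^x+b^y=169$.
Since $\Delta$ is odd, we may assume by symmetry that $X$ and $y$ are odd and that $xY$ is even.

\smallskip
(i) \emph{Suppose that $x$ is even.}
Then $a\in\{3,4,9,10,12\}$, and there are six pairs $(a,b)$.
\begin{itemize}
\item $(3,160)$ and $(3,88)$ fail modulo $4$.
\item $(10,69)$ fails modulo $23$, where $13$ is a square and $10$ is not.
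\item For $(4,153)$, modulus $17$ shows that $Z$ is odd, and modulus $8$ that $X=1$. The equation then fails modulo $7$.
\item For $(9,88)$, modulus $8$ shows that $Z$ is even, and modulus $5$ that $4\mid Z$ and $Y\ge3$. The equation then fails modulo $16$.
\item For $(12,25)$, modulus $13$ shows that $Y$ is even, and modulus $5$ that $4\mid X+Z$. The equation then fails modulo $16$.
\end{itemize}

\smallskip
(ii) \emph{Suppose that $x$ and $Z$ are odd.}
We have $13^{2Y}\equiv13^{yZ}\pmod a$ and $13^{2X}\equiv13^{xZ}\pmod b$, so $13$ has odd order modulo $ab$.
Thus $8\nmid ab$, and by reciprocity every odd prime factor of $ab$ is a square modulo $13$.
Also $ab$ is prime to $17$, $29$ and $157$, which divide $13^2+1$, $13^7+1$ and $13^3+1$, respectively.
The even base is a square modulo $13$, so it is $4$ times one of $1,3,9,23,27$.
Hence the even one of $a^x,b^y$ is $4$, $12$, $36$, $64$, $92$ or $108$, and the odd one is $165$, $157$, $133$, $105$, $77$ or $61$.
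Only $61$ is prime to $5\cdot7\cdot157$.
As $Y$ is even, modulus $13$ now gives $(a,b)=(108,61)$ and $Y\equiv X+3\pmod6$.
Then $a^X+b^Y\equiv0,2$ or $5\pmod7$, whereas $13^Z\equiv6$.

\smallskip
(iii) \emph{Suppose that $x$ is odd and $Z$ is even.}
Then $a^X$ is the product of the two numbers $13^{Z/2}\pm b^{Y/2}$, and $X\ge3$ because $Z\ge4$.
If $a$ were odd, both factors would be $X$th powers, contrary to Lemma \ref{oddpower}.
So $a=rs$ with $r$ odd and $s$ even, where
\[
13^{Z/2}\pm b^{Y/2}=2r^X,\qquad 13^{Z/2}=r^X+s^X/4.
\]
As $-4$ is not a cube modulo $13$, we have $X\ge5$, and so $r\equiv13^{Z/2}\pmod8$.
The first equation, taken modulo $13$, gives $(\frac r{13})=-1$, that is, $(\frac{13}r)=-1$.
We also have $(\frac{-1}r)=1$, and $(\frac br)=1$ since $b^y\equiv169\pmod r$.
The first equation, taken modulo $r$, now shows that $Z/2$ is even.
Thus $r\equiv1\pmod8$, and $r<85$ leaves $r\in\{33,41,57,73\}$.
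Then $s\le5$ is a non-square modulo $13$, so $s=2$.
The second equation modulo $3$ forces $r=41$, and it then fails modulo $13$.
\end{proof}

\section{Case where $13\nmid\Delta$ or $z=1$}\label{sec-nondiv}

By Lemmas \ref{z-ge-3} and \ref{z-eq-2}, this is the only case left.
Now \eqref{cong-Delta} and \eqref{lte} give $a^6\equiv b^6\equiv1\pmod q$, so by \eqref{size}
\begin{equation}\label{large}
q\le d^2+d+1<2d^2\qquad(d\in\{a,b\}).
\end{equation}

\begin{lem}\label{xy1}
We have $x=y=1$.
\end{lem}

\begin{proof}
By symmetry, suppose that $x\ge2$, so that $a^2+b\le q$.
Then \eqref{large} gives $b\le a+1$ and $a^2<(b+1)^2$.
Hence $b=a+1$, $q=a^2+a+1$ and $(x,y)=(2,1)$.
As $q$ lies strictly between consecutive squares, $z$ is odd. As $\Delta$ is odd, so is $X$.
Modulo $b$ we find $13^z\equiv1$ and $13^Z\equiv-1$.
Thus $1\equiv13^{zZ}\equiv-1\pmod b$, which is absurd since $b\ge3$.
\end{proof}

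Since $\Delta=|X-Y|$ is odd, we may assume that $X$ is odd and $Y$ is even.
Put
\[
\delta=X-Y,\qquad M=\max\{X,Y\}.
\]
From $a+b=q$ we get $b^X\equiv-a^X\equiv b^Y\pmod q$.
So the order of $b$ modulo $q$ is an odd divisor of $6$, and it is not $1$ because $1<b<q$.
Therefore
\begin{equation}\label{omega}
\delta\equiv3\pmod 6,\qquad b\equiv-a\equiv\omega\pmod q,
\end{equation}
where $\omega\in\Z_{13}$ is a primitive cube root of unity.
Write $b=\omega\exp\sigma$ and $-a=\omega\exp\tau$ with $\sigma,\tau\in q\Z_{13}$.
The congruence $(-a)^X\equiv b^Y\pmod{13^Z}$ becomes
\begin{equation}\label{logs}
X\tau\equiv Y\sigma\pmod{13^Z}.
\end{equation}

\subsection{Bounding $z$}
In this subsection we assume that $z\ge9$.

\begin{lem}\label{M-first}
We have $M>169$ and $Z>40z$.
\end{lem}

\begin{proof}
By \eqref{omega} and \eqref{large}, $M\ge4$ and
\begin{equation}\label{Z-low}
13^Z>(q/2)^{M/2}.
\end{equation}
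In particular, $Z\ge2z$.
Put $G=13^{\min\{Z,3z\}}$ and $T=Xa+Yb$.
Expanding the exponentials and using \eqref{logs}, we find that, modulo $G$,
\begin{gather*}
T+\delta\omega\equiv\tfrac12\omega(Y\sigma^2-X\tau^2)\equiv\tfrac12\omega\delta\sigma\tau,\\
\delta^2\sigma\tau\equiv XY(\sigma-\tau)^2\equiv XY\omega q^2.
\end{gather*}
The last step uses $q\equiv\omega(\sigma-\tau)\pmod{q^2}$.
Since $T+\delta\omega^2\equiv\delta(\omega^2-\omega)\pmod{q^2}$, it follows that
\[
T^2-\delta T+\delta^2=(T+\delta\omega)(T+\delta\omega^2)\equiv\tfrac12XY(\omega-1)q^2\pmod G.
\]
So $L=(T^2-\delta T+\delta^2)/q^2$ is a positive integer, and $K=2L+XY$ is congruent to $XY\omega$ modulo $G/q^2$.
Hence $G/q^2$ divides $K^2+KXY+(XY)^2$.
As $T+|\delta|\le Mq$, we have $L\le M^2$, and therefore
\begin{equation}\label{G}
G<13M^4q^2.
\end{equation}

Suppose that $Z<3z$. Then $M\le5$ by \eqref{Z-low}.
If $M=5$, then \eqref{Z-low} and \eqref{G} give $\sqrt q<46000$, contrary to $z\ge9$.
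If $M=4$, then $(X,Y)=(1,4)$ and $T=q+3b$, so $L\ge2$.
This gives $q+3b+3>\sqrt2\,q$, so $b>q/8$ and $13^Z>b^4>q^3$, again a contradiction.

Thus $G=q^3$, and \eqref{G} yields $M>169$. Now \eqref{Z-low} gives $Z>40z$.
\end{proof}

\begin{lem}\label{M-low}
We have $M>q^{0.9}/25$.
\end{lem}

\begin{proof}
Put $\theta=3X/\delta$. This lies in $\Z_{13}$ because $13\nmid\Delta$.
Since $u=-a/b=\exp(\tau-\sigma)$, congruence \eqref{logs} gives
\[
u^\theta\equiv\exp(-3\sigma)=b^{-3}\pmod{13^Z}.
\]
By Lemma \ref{oddpower}, $\gcd(X,Y)=1$.
So if $\theta$ is an integer, then $\delta=\pm3$ and $|\theta|=X\ge M-3>20$.
By Lemma \ref{pade}\,(ii), we can therefore choose $(m,n)=(20,17)$ or $(21,18)$ such that
\[
\Lambda=m!\,\delta^m\bigl(b^nQ_{m,n}(u)-b^mP_{m,n}(u)\bigr)\ne0.
\]
The coefficient of $\xi^i$ in $m!\,\delta^mP_{m,n}$ is $\binom mi$ times a product of $m$ integers $l\delta\pm3X$ with $|l|\le m$.
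Each of these is at most $24M$ in absolute value.
Since $a+b=q$, it follows that $m!\,\delta^mb^mP_{m,n}(u)$ is an integer of absolute value at most $(24Mq)^m$.
In the same way, $m!\,\delta^mb^nQ_{m,n}(u)$ is an integer of absolute value at most $(mM)^3(24Mq)^n$.
Thus $|\Lambda|\le2(24Mq)^m$.

By Lemma \ref{pade}\,(i) and $Z>40z$, the integer $\Lambda$ is divisible by $q^{m+n+1}=q^{2m-2}$.
Hence $q^{0.9}\le q^{1-2/m}\le2^{1/20}\cdot24M<25M$.
\end{proof}

\begin{lem}\label{M-up}
We have $M<40z\sqrt q$.
\end{lem}

\begin{proof}
Let $h$ be the class number of $\Z[\sqrt{-a}\,]$.
Proposition \ref{class} gives $h<2z\sqrt q$, since $a<q$ and $z\ge9$. It suffices to show that $M<20h$.

Put $t=b^{Y/2}$, $s=a^{(X-1)/2}$ and $\alpha=t+s\sqrt{-a}$.
Then $\alpha$ has norm $13^Z$ and is not divisible by $13$.
So $(\alpha)=\mathfrak p^Z$, where $(13)=\mathfrak p\bar{\mathfrak p}$ is a product of two distinct invertible prime ideals.
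Let $g\le h$ be the order of the class of $\mathfrak p$.
Then $Z=gk$ and $\alpha=\pm\beta^k$, where
\[
\beta=t_1+s_1\sqrt{-a},\qquad t_1^2+as_1^2=13^g.
\]
Modulo $\bar{\mathfrak p}$ we have $\pm\alpha\equiv\pm2t$, which is a non-square in $\Z/13\Z$.
So $k$ is odd, and we may take $\alpha=\beta^k$. Then
\[
t=t_1F(t_1^2,-as_1^2),\qquad s=s_1F(-as_1^2,t_1^2),
\]
where
\[
F(A,B)=\sum_{j=0}^{(k-1)/2}\binom{k}{2j+1}A^jB^{(k-1)/2-j}.
\]
In particular, $t_1$ and $as_1$ are coprime.
Let $p$ be a prime dividing $A$ but not $B$, with $9\mid A$ if $p=3$.
Since $\binom k{2j+1}=\frac k{2j+1}\binom{k-1}{2j}$, the term $j=0$ has smaller $p$-adic valuation than all the others. Thus
\begin{equation}\label{F}
\nu_p(F(A,B))=\nu_p(k).
\end{equation}

As $a>3$, there is a prime $p\mid a$ such that $p\ne3$ or $9\mid a$.
By \eqref{F}, $p^{(X-1)/2}$ divides $ks_1$, so $2^X\le ak^2s_1^2<k^213^g$.

If $t_1$ has a prime factor $p$, then $p\mid b$, and \eqref{F} shows that $p^{Y/2}$ divides $kt_1$.
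In this case $2^Y<k^213^g$ as well.
Otherwise $as_1^2=13^g-1$, and $a$ is even because $s_1\mid s$.
Here $X=1$ would give $a\equiv-1\pmod{13}$, contrary to \eqref{omega}.
So $X\ge3$, and reduction modulo $8$ shows that $Z$ is even. Then
\[
q^X>a^X=(13^{Z/2}-t)(13^{Z/2}+t)>t>(q/2)^{Y/4}>q^{Y/5},
\]
that is, $Y<5X$.

In all cases $2^{M/5}<Z^213^h$.
By Lemma \ref{M-low}, $M>\max\{z,10^7\}$.
Since $Z\le Mz$, we get $Z^2<M^4<2^{M/100}$.
Hence $2^{0.19M}<13^h$, and $M<20h$.
\end{proof}

Lemmas \ref{M-low} and \ref{M-up} give $13^{0.4z}<1000z$.
This is false for all $z\ge9$, since $13^{3.6}>10^4$ and $13^{0.4}>2$.
We conclude that $z\le8$.

\subsection{Sieving the cases with $z\le8$}
One checks that
\[
r=9+13+6\cdot13^2+3\cdot13^3+5\cdot13^4+10\cdot13^5+8\cdot13^6+8\cdot13^7=544465970
\]
satisfies $r^2+r+1=363408151\cdot13^8$.
Its least positive residues $r_z$ modulo $13^z$, for $z=1,\dots,8$, are
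\[
9,\quad22,\quad1036,\quad7627,\quad150432,\quad3863362,\quad42477834,\quad544465970.
\]
By \eqref{omega}, $b=r_z$ or $b=q-1-r_z$, and $a=q-b$.
Recall that $X$ is odd and $Y\equiv X+3\pmod6$.

If $b\equiv2\pmod4$, then $a^X+b^Y\equiv3\pmod4$. This excludes $z=2,6,7,8$.
If $b\equiv2\pmod3$, then $3\mid a^X+b^Y$. This excludes $b=1160$ and $b=20933$.
Six pairs $(a,b)$ remain.
\begin{itemize}
\item For $(4,9)$ and $(10,3)$, the sum $a^X+b^Y$ is divisible by $5$ and by $7$, respectively.
\item For $(1161,1036)$, $(20934,7627)$ and $(150433,220860)$, modulus $8$ shows that $Z$ is even. The equation then fails modulo $5$.
\item For $(220861,150432)$, moduli $16$ and $5$ give $X\equiv Z\equiv3\pmod4$.
Modulus $17$ then gives $3^{X-1}\equiv-1$. As $3$ is a primitive root modulo $17$, this means $X\equiv9\pmod{16}$, a contradiction.
\end{itemize}
Theorem \ref{main} is proved. \qed

\section{An open problem}

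The approximation in Lemma \ref{z-ge-3} can be set up for any odd prime $c$.
However, the reduction in Section \ref{sec-reduce}, the numerical constants and the small cases all use the value $c=13$.
In particular, we have not recovered the results of \cite{MSS} for other values of $c$.

\begin{prob}
Prove Conjecture $\ref{conj}$ for $c=7$ and $c=97$ without linear forms in logarithms or the modular method.
\end{prob}

\end{document}
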